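\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{A Minkowski existence and uniqueness theorem for convex sets avoiding the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\D}{{\rm d}}
\newcommand{\inn}{{\rm int}\,}
\newcommand{\rec}{{\rm rec}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
We weight the surface area measure by $N^{-q}$, where $N$ is a strictly convex norm on $\R^n$ and $q>n-1$. This yields a homeomorphism from the space of all closed convex sets, bounded or not, that have interior points and miss the origin, onto the space of all finite measures on the sphere with nonzero centroid. A corresponding existence and uniqueness theorem holds inside every convex cone. It settles Schneider's uniqueness problem for weighted surface area measures of pseudo-cones: a weight $\Theta$ of degree $-q$ gives uniqueness in all subcones if and only if $\Theta^{-1/q}$ is convex. For these weights we also prove a Brunn--Minkowski inequality for the weighted covolume in the missing range $n-1<q<n$.
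\end{abstract}

\section{Introduction}\label{sec1}

Let $C\subset\R^n$, $n\ge2$, be a pointed closed convex cone with interior points, and let $C^\circ=\{x:\langle x,y\rangle\le0\mbox{ for all }y\in C\}$. A $C$-pseudo-cone is a closed convex subset of $C$ that has recession cone $C$ and misses the origin $o$. Its surface area measure, considered on $\Omega_{C^\circ}:=\Sn\cap\inn C^\circ$, can be infinite. Schneider \cite{Sch24} made it finite by a weight of degree $-q$, where $q>n-1$. For $n-1<q<n$ he proved that every nonzero finite measure on $\Omega_{C^\circ}$ arises in this way. The second half of Minkowski's theorem was missing. Schneider gave an example of non-uniqueness and asked whether uniqueness holds at least in the class $\K(C,\omega)$. This class consists of the $C$-pseudo-cones that are cut out of $C$ by halfspaces with outer normals in a compact set $\omega\subset\Omega_{C^\circ}$.

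Without a weight, uniqueness follows from the Brunn--Minkowski inequality for coconvex sets \cite{Sch18}; for inequalities of this type with homogeneous measures, see Milman and Rotem \cite{MR14}. Wang, Xu, Zhou and Zhu \cite{WXZZ} proved such an inequality for all weights with $0\le q\le n-1$, and uniqueness in $\K(C,\omega)$ for $0\le q<n-1$. For $q>n$ and suitable weights one has Borell's inequality \cite{Bor75}. Neither inequality covers the range $n-1<q<n$.

We show that the answer depends on the weight, and we determine the weights for which it is affirmative. The result is not confined to pseudo-cones. From now on, $C$ is any closed convex cone with interior points, and $C=\R^n$ is allowed.

\begin{definition}
Let $q>n-1$. A {\em weight} is a continuous function $\Theta:C\setminus\{o\}\to(0,\infty)$ that is homogeneous of degree $-q$. Put $N:=\Theta^{-1/q}$ and $N(o):=0$. The weight is {\em admissible} if $N$ is convex. It is {\em strictly admissible} if, in addition, $N$ is not constant on any segment of positive length.
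\end{definition}

Both examples in \cite{Sch24}, namely $\|y\|^{-q}$ and $\langle y,\mathfrak v\rangle^{-q}$ with $-\mathfrak v\in\inn C^\circ$, are admissible, the first one strictly.

Let $\K_C$ be the family of closed convex sets $K\subset C$ with $\inn K\ne\emptyset$ and $o\notin K$. For $K\in\K_C$, the outer unit normal $\nu_K$ is unique almost everywhere on $\partial K$ with respect to the Hausdorff measure $\Ha^{n-1}$. We define
$$ S^\Theta(K,\omega):=\int_{\nu_K^{-1}(\omega)\cap\inn C}\Theta\,\D\Ha^{n-1}\qquad\mbox{for Borel sets }\omega\subseteq\Sn. $$
For a $C$-pseudo-cone, the restriction of this measure to $\Omega_{C^\circ}$ is the measure studied in \cite{Sch24}. For a finite measure $\varphi$ on $\Sn$ we write $b(\varphi):=\int u\,\varphi(\D u)$. Our main result is the following.

\begin{theorem}\label{T1}
Let $\Theta$ be admissible.

{\rm (a)} If $K,L\in\K_C$ and $S^\Theta(K,\cdot)=S^\Theta(L,\cdot)$, then $L=K+x$, where $\Theta(y+x)=\Theta(y)$ for all $y\in K$. If $\Theta$ is strictly admissible, then $K=L$.

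{\rm (b)} Let $\varphi$ be a Borel measure on $\Sn$ with $\varphi(\Sn\cap\partial C^\circ)=0$. There is a set $K\in\K_C$ with $S^\Theta(K,\cdot)=\varphi$ if and only if $\varphi$ is finite and $\langle b(\varphi),x\rangle<0$ for some $x\in C$.
\end{theorem}

No symmetry, smoothness or growth condition is imposed. For $C=\R^n$ the hypothesis on $\partial C^\circ$ is void. The classical theorem of Minkowski concerns measures with $b(\varphi)=o$, and we obtain a statement about precisely the remaining ones.

\begin{theorem}\label{T2}
Let $C=\R^n$ and let $\Theta$ be strictly admissible, for instance $\Theta(y)=\|y\|^{-q}$ with $q>n-1$. Then $K\mapsto S^\Theta(K,\cdot)$ is a homeomorphism from $\K_{\R^n}$ onto the space of finite Borel measures $\varphi$ on $\Sn$ with $b(\varphi)\ne o$. The set $K$ is compact if and only if its measure is not concentrated on a closed hemisphere.
\end{theorem}

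The topologies are those of local Hausdorff convergence and of weak convergence. Weighted Minkowski problems for convex bodies, mainly for symmetric ones, were treated by Livshyts \cite{Liv19} and by Kryvonos and Langharst \cite{KL23}.

We return to pseudo-cones. A $C$-pseudo-cone is called $C$-asymptotic if its support function vanishes on $\partial C^\circ$ (compare \cite{SZ}). The sets in $\K(C,\omega)$ have bounded complement in $C$ and hence are $C$-asymptotic.

\begin{theorem}\label{T3}
Let $C$ be pointed and let $\Theta$ be a weight.

{\rm (a)} If $\Theta$ is admissible, then two $C$-asymptotic sets whose weighted surface area measures agree on $\Omega_{C^\circ}$ are equal. Every nonzero finite Borel measure on a compact set $\omega\subset\Omega_{C^\circ}$ belongs to exactly one set in $\K(C,\omega)$.

{\rm (b)} If $\Theta$ is not admissible, then there are an $n$-dimensional closed convex cone $C'\subset C$, a two-point set $\omega\subset\Omega_{C'^\circ}$, and three sets in $\K(C',\omega)$, no two of them translates, that have the same weighted surface area measure.
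\end{theorem}

The example in \cite{Sch24} does not conflict with Theorem \ref{T1}: the measures of the two sets in it differ on the boundary of $\Omega_{C^\circ}$, where they were not recorded. We also point out that the existence theorem of \cite{Sch24} holds for all weights with $n-1<q<n$, whereas ours requires admissibility.

The weighted covolume of a $C$-pseudo-cone is $V_\Theta(K):=\int_{C\setminus K}\Theta\,\D\Ha^n$. We denote the support function of $K$ by $h_K$.

\begin{theorem}\label{T4}
Let $C$ be pointed, $\Theta$ admissible, and let $K,L$ be $C$-pseudo-cones.

{\rm (a)} If $n-1<q<n$, then
$$ V_\Theta(K+L)^{\frac1{n-q}}\le V_\Theta(K)^{\frac1{n-q}}+V_\Theta(L)^{\frac1{n-q}}. $$
In the case of equality, $K$ and $L$ are homothetic, and they are dilates if $\Theta$ is strictly admissible.

{\rm (b)} Let $q\ne n$, $p<1$ and $p\ne n-q$. If $|h_K|^{1-p}S^\Theta(K,\cdot)=|h_L|^{1-p}S^\Theta(L,\cdot)$, then $K=L$.
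\end{theorem}

For $\Theta(y)=\|y\|^{-q}$, part (b) is a uniqueness theorem for $L_p$ dual curvature measures. The case $p=0$, $q>n$ answers the question at the end of \cite{Sch26}.

Section \ref{sec2} contains preliminaries. In Section \ref{sec3} we transport the density $N^{-q-1}$ from one convex body to another. The computation is that of Cordero-Erausquin, Nazaret and Villani \cite{CNV04} and of Bolley et al.\ \cite{BCFGG}, carried out with boundary terms, and it rests on McCann's condition \cite{McC97}, which here reads $q+1\ge n$. For linear $N$ our problem is close to the one for $q$-moment measures, see \cite{Kla18,HS,LNY}. Two obstacles remain. First, the transport inequality compares only sets of equal mass. This is overcome in Section \ref{sec4} by moving only that side of a convex set which faces the origin. Second, the relevant integrals may diverge for unbounded sets. Section \ref{sec5} deals with this by a truncation that does not decrease the weighted surface area measure. The theorems are proved in Sections \ref{sec6} and \ref{sec7}; for existence we follow the idea of Aleksandrov's mapping lemma \cite{Ale05}.

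\section{Preliminaries}\label{sec2}

For standard facts on convex bodies we refer to \cite{Sch14}. Throughout,
$$ s:=n-q<1. $$
Except in the proof of Theorem \ref{T3}(b), all weights are admissible, so that $N$ is subadditive on $C$. The letter $c$ denotes positive constants, which may change from line to line. We write $B^n$ for the unit ball, $|\varphi|$ for the total mass of $\varphi$, and $f^\pm:=\max\{\pm f,0\}$. For Borel sets $A\subset C$, let
$$ \mu(A):=\int_A\Theta\,\D\Ha^n,\qquad W(A):=\int_AN^{-q-1}\,\D\Ha^n,\qquad A[r]:=\{y\in A:N(y)\le r\}. $$

Let $K\in\K_C$. The function $h_K:\Sn\to(-\infty,\infty]$ is bounded from below. By $\tau_K(\omega)$ we denote the set of points of $\partial K$ that have an outer normal in $\omega$. We abbreviate $S_K:=S^\Theta(K,\cdot)$, and $\overline S_K$ is defined in the same way, but with the whole boundary of $K$. Both measures and $W$ are homogeneous of degree $s-1$. The monotonicity of the surface area gives $\Ha^{n-1}(\partial K\cap rB^n)\le cr^{n-1}$. Summing over dyadic shells, we get
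\begin{equation}\label{tail}
\int_{\partial K\setminus rB^n}\Theta\,\D\Ha^{n-1}+W(K\setminus rB^n)\le cr^{s-1}\qquad(r>0),
\end{equation}
with $c$ independent of $K$. In particular, $\overline S_K$ and $W(K)$ are finite.

A regular point $y\in\partial K$ lies in $\partial C$ if and only if $\nu_K(y)$ belongs to
$$ Z_K:=\{u\in\Sn\cap C^\circ:h_K(u)=0\}, $$
and then $\nu_K(y)\in\partial C^\circ$. Thus $S_K$ is the restriction of $\overline S_K$ to $\Sn\setminus Z_K$, and $\overline S_K-S_K$ is concentrated on $\partial C^\circ$.

\begin{lemma}\label{L1}
Let $K\in\K_C$. Then $S_K\ne0$. If $S_K$ is concentrated on $\omega$, then
$$ K=\{y\in C:\langle y,u\rangle\le h_K(u)\mbox{ for all }u\in\omega\}. $$
The recession cone is $\rec K=\{x\in C:\langle x,u\rangle\le0\mbox{ for $S_K$-almost all }u\}$.
\end{lemma}

\begin{proof}
Let $w\in C\setminus K$, for example $w=o$. The segments joining $w$ to the points of a ball in $\inn K$ cross $\partial K$ in a subset of $\inn C$ of positive $\Ha^{n-1}$-measure. Each normal $u$ at a crossing point satisfies $\langle w,u\rangle>h_K(u)$. This proves the first two assertions. The second one, with $\omega=\{u:\langle x,u\rangle\le0\}$, gives the nontrivial inclusion in the third.
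\end{proof}

Let $\Omega_K$ be the set of unit vectors $v$ whose ray meets $\inn K$. For such $v$, we have $rv\in K$ exactly for $\varrho_K^-(v)\le r\le\varrho_K^+(v)$, where $\varrho_K^+(v)=\infty$ is possible. Under radial projection, $|\langle y,\nu_K(y)\rangle|\,\Ha^{n-1}(\D y)$ corresponds to $\|y\|^n\,\D v$. Therefore
\begin{equation}\label{I}
I(K):=\int h_K^-\,\D S_K=\int_{\Omega_K}\varrho_K^-(v)^s\,\Theta(v)\,\D v\in(0,\infty),
\end{equation}
and for compact $K$,
\begin{equation}\label{plus}
\int h_K^+\,\D S_K=\int_{\Omega_K}\varrho_K^+(v)^s\,\Theta(v)\,\D v,\qquad \int h_K\,\D\overline S_K=s\mu(K).
\end{equation}

For closed convex sets, $K_j\to K$ means that $K_j\cap rB^n\to K\cap rB^n$ in the Hausdorff metric for all large $r$. Every sequence of closed convex sets meeting a fixed ball has a convergent subsequence. For weights of the same degree, $\Theta_j\to\Theta$ means uniform convergence on $C\cap\Sn$.

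\begin{lemma}\label{L2}
Let $K_j\to K$ in $\K_C$ and $\Theta_j\to\Theta$, and form $S_{K_j}$ and $I(K_j)$ with $\Theta_j$. Then $I(K_j)\to I(K)$, and each weak limit point $\varphi$ of $(S_{K_j})$ satisfies $S_K\le\varphi\le\overline S_K$. In particular, $\varphi=S_K$ if $\varphi(\Sn\cap\partial C^\circ)=0$.
\end{lemma}

\begin{proof}
The image of $\Ha^{n-1}$ under $y\mapsto(y,\nu_K(y))$ is the support measure of order $n-1$, which is weakly continuous on convex bodies \cite[Sect.~4.2]{Sch14}. Together with (\ref{tail}) this gives
$$ \int_{\partial K_j}f(y,\nu_{K_j}(y))\Theta_j(y)\,\Ha^{n-1}(\D y)\to\int_{\partial K}f(y,\nu_K(y))\Theta(y)\,\Ha^{n-1}(\D y) $$
for bounded continuous $f$. For the first assertion take $f(y,u)=\min\{\langle y,u\rangle^-,c\}$ with large $c$. For the second, take $f(y,u)=g(u)$ and $f(y,u)=\chi(y)g(u)$, where $g\ge0$, and $\chi:\R^n\to[0,1]$ vanishes outside $\inn C$.
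\end{proof}

\section{A transport inequality}\label{sec3}

For positive semidefinite $n\times n$ matrices $A$, put
$$ \delta(A):={\rm tr}\,A-n-(q+1)\big((\det A)^{1/(q+1)}-1\big). $$
We apply the inequality between the arithmetic and geometric means to the eigenvalues of $A$, each with weight $1/(q+1)$, and the number $1$, with weight $1-n/(q+1)>0$. It shows that $\delta(A)\ge0$, with equality only for $A={\rm Id}$. Moreover, $\delta$ is convex, since $\det^{1/n}$ is concave. Hence to each $\varepsilon>0$ there is a number $c_\varepsilon$ with
\begin{equation}\label{coer}
\|A-{\rm Id}\|\le\varepsilon+c_\varepsilon\delta(A).
\end{equation}

We use the following result of Brenier \cite{Bre91} and Caffarelli \cite{Caf92}; see also \cite[Sect.~4.6]{Fig17}. Suppose that two densities of equal mass on bounded open convex sets are locally H\"older continuous, bounded, and bounded away from zero. Then the first is mapped to the second by a $C^1$ diffeomorphism that is the gradient of a convex function.

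\begin{lemma}\label{L3}
Let $K,L\in\K_C$ be compact with $W(K)=W(L)$. There is a $C^1$ map $T:\inn K\to\inn L$, with positive definite derivative $\nabla T$, such that
\begin{equation}\label{MA}
N(T(y))=(\det\nabla T(y))^{1/(q+1)}N(y)
\end{equation}
and
$$ \mu(L)-\mu(K)+\int_K\delta(\nabla T)\,\D\mu\le\int(h_L-h_K)\,\D\overline S_K. $$
\end{lemma}

\begin{proof}
Let $T$ be the above map for the density $N^{-q-1}$ on $\inn K$ and $\inn L$. Then (\ref{MA}) is the change of variables formula. Put $\theta:=(N\circ T)/N$, so that
$$ \int_K\theta\,\D\mu=\int_K(N\circ T)N^{-q-1}\,\D\Ha^n=\mu(L). $$
The field $X(y):=\Theta(y)(T(y)-y)$ is locally Lipschitz on $\inn K$. By convexity, $\langle\nabla N(y),T(y)-y\rangle\le N(y)(\theta(y)-1)$. Hence, almost everywhere,
$$ {\rm div}\,X\ge\Theta\cdot\big({\rm tr}\,\nabla T-n-q(\theta-1)\big)=\Theta\cdot\big(\delta(\nabla T)+\theta-1\big). $$
We integrate over $K':=z+t(K-z)$, where $z\in\inn K$ and $0<t<1$. Since $T$ takes its values in $L$, the flux of $X$ through $\partial K'$ is at most $\int(h_L-h_{K'})\,\D\overline S_{K'}$. Letting $t\uparrow1$, we obtain the assertion.
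\end{proof}

\section{A comparison lemma}\label{sec4}

For compact $M\in\K_C$ and $\lambda>0$, define the convex set
$$ M^\lambda:=M\cap\lambda M\quad\mbox{if }\lambda\ge1,\qquad M^\lambda:={\rm conv}(M\cup\lambda M)\quad\mbox{if }\lambda\le1. $$
On the ray through $v\in\Omega_M$ it occupies the radii $r$ with $\lambda\varrho_M^-(v)\le r\le\varrho_M^+(v)$. In both cases, if $M^\lambda\neq\emptyset$,
\begin{equation}\label{hl}
h_{M^\lambda}\le h_M^+-\lambda h_M^-.
\end{equation}
Polar coordinates and (\ref{I}) give
\begin{equation}\label{ml}
\mu(M^\lambda)\ge\mu(M)-e(\lambda)I(M),\qquad\mbox{where }e(\lambda):=\int_1^\lambda t^{s-1}\,\D t.
\end{equation}
They also show that $W(M^\lambda)$ is continuous in $\lambda$, vanishes for large $\lambda$, and tends to infinity as $\lambda\to0$. Since $s<1$, we have $e(\lambda)<\lambda-1$ for all $\lambda\ne1$. The point of the construction is that this inequality holds on both sides of $1$.

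\begin{lemma}\label{L4}
Let $K,L\in\K_C$ satisfy
$$ \mu(K\triangle L)<\infty,\qquad\int|h_L-h_K|\,\D S_K<\infty,\qquad\int h_L^-\,\D S_K=I(L). $$
Then
\begin{equation}\label{main}
\mu(L\setminus K)-\mu(K\setminus L)\le\int(h_L-h_K)\,\D S_K.
\end{equation}
If equality holds, then $L=K+x$, where $N(y+x)=N(y)$ for all $y\in K$. For strictly admissible $\Theta$, this implies $x=o$.
\end{lemma}

\begin{proof}
For $j\ge j_0$, the sets $K[j]$ and $L[j]$ are convex bodies with interior points. We choose $\lambda_j>0$ so that $M_j:=L[j]^{\lambda_j}$ satisfies $W(M_j)=W(K[j])$. Since
$$ W(L[j_0]^{\lambda_j})\le W(K)\quad\mbox{and}\quad W(K[j_0])\le W(\lambda_jL)=\lambda_j^{s-1}W(L) $$
(the latter if $\lambda_j\ge1$), we may pass to a subsequence with $\lambda_j\to\lambda\in(0,\infty)$. Let $T_j$ be the map of Lemma \ref{L3} for $K[j]$ and $M_j$, and put $d_j:=\int_{K[j]}\delta(\nabla T_j)\,\D\mu$.

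Both $K[j]$ and $M_j$ lie in the convex body $C[j]$. Hence $h_{M_j}\le h_{K[j]}$ at the normal of any regular boundary point of $K[j]$ that lies in $\partial C[j]$. The other boundary points of $K[j]$ form the set $\partial K\cap\inn C[j]$. Let $\varphi_j$ be the part of $S_K$ that comes from this set; then $\varphi_j\uparrow S_K$. By (\ref{hl}), $h_{M_j}\le h_L^+-\lambda_jh_L^-=h_L-(\lambda_j-1)h_L^-$. Thus Lemma \ref{L3} and (\ref{ml}) yield
$$ \mu(L[j])-\mu(K[j])-e(\lambda_j)I(L[j])+d_j\le\int\big(h_L-h_K-(\lambda_j-1)h_L^-\big)\,\D\varphi_j. $$
We let $j\to\infty$ and use the three assumptions, together with $I(L[j])\to I(L)$. This gives
$$ \mu(L\setminus K)-\mu(K\setminus L)+(\lambda-1-e(\lambda))I(L)+\limsup_{j\to\infty}d_j\le\int(h_L-h_K)\,\D S_K, $$
and (\ref{main}) follows.

Suppose that equality holds in (\ref{main}). Then $\lambda=1$ and $d_j\to0$. By (\ref{coer}), $\nabla T_j\to{\rm Id}$ in $L^1_{\rm loc}(\inn K)$. By Poincar\'e's inequality, there are vectors $x_j$ such that, along a subsequence, $T_j(y)-y-x_j\to o$ and $\nabla T_j(y)\to{\rm Id}$ for almost all $y\in K$. Now (\ref{MA}) shows that $N(T_j(y))\to N(y)$. So $(x_j)$ is bounded, and we may assume that $x_j\to x$. Since $T_j(y)\in M_j$ and $\lambda_j\to1$, we get $y+x\in L$ and $N(y+x)=N(y)$, first for almost all and then for all $y\in K$. Each interior point of $L$ lies in $M_j$ for large $j$, so that
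$$ W(L)\le\lim_{j\to\infty}W(M_j)=W(K)=W(K+x). $$
As $K+x\subseteq L$, the two sets are equal.

Finally, let $y\in\inn K$. The convex function $g(t):=N(y+tx)$ satisfies $g(t+1)=g(t)$ for all $t$ near $0$, and so it is constant on $[0,1]$. For strictly admissible $\Theta$ this forces $x=o$.
\end{proof}

\section{Approximation by compact sets}\label{sec5}

If $q\le n$, then $\mu(K)$ and $\int h_K\,\D S_K$ can be infinite. We show that the differences in Lemma \ref{L4} are nevertheless finite whenever $S_K=S_L$. Cutting off a set at a large radius would lose too much of its measure, and so we average such truncations.

\begin{lemma}\label{L5}
For each $L\in\K_C$ there are compact sets $M_j\in\K_C$ and numbers $t_j\in[1/2,1]$ with
$$ t_j\to1,\qquad M_j\subset t_jL,\qquad M_j\to L,\qquad S_{M_j}\ge S_L. $$
\end{lemma}

\begin{proof}
Let $\gamma:=(q+1)/n>1$ and $\varepsilon>0$, and put
$$ G(r):=r\,(1+\varepsilon r^{\gamma-1})^{-1/(\gamma-1)}\qquad(r\ge0). $$
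This function is bounded and satisfies $G'(r)=(G(r)/r)^\gamma$, so that $G'$ decreases from $1$ to $0$. Let $r_0:=\min_LN$, and let $m$ be the measure on $[r_0,\infty)$ with $m([r,\infty))=G'(r)$ for $r\ge r_0$. It has a finite first moment. Hence we can define convex bodies $M$ and $P_\rho$, for $\rho>r_0$, by
$$ h_M:=\int h_{L[r]}\,m(\D r),\qquad h_{P_\rho}:=\int h_{L[\min\{r,\rho\}]}\,m(\D r). $$
They satisfy $P_\rho\subset M\subset G'(r_0)L$, and $G'(\rho)L[\rho]$ is a Minkowski summand of $P_\rho$. Since $\int\min\{r,\rho\}\,m(\D r)\le G(\rho)$, we also have $P_\rho\subset C[G(\rho)]$. As $\varepsilon\to0$, we have $G'(r_0)\to1$ and $P_\rho\to L[\rho]$ for each $\rho$, and therefore $M\to L$. It remains to prove that $S_M\ge S_L$.

Fix a Borel set $\omega\subseteq\Sn$. Put $a_L(\rho):=\Ha^{n-1}(\tau_L(\omega)[\rho])$, and define $a_M$ likewise. Let $\omega_\rho$ be the set of $u\in\omega$ with $h_{L[\rho]}(u)=h_L(u)$. On $\omega_\rho$ we have $h_{P_\rho}=h_M$. Thus
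$$ \tau_{P_\rho}(\omega_\rho)\subset\tau_M(\omega)[G(\rho)],\qquad\tau_L(\omega)[\rho]\subset\tau_{L[\rho]}(\omega_\rho). $$
The ordinary surface area measure $S_{n-1}$ does not decrease when a Minkowski summand is added, since mixed area measures are nonnegative. Hence
$$ a_M(G(\rho))\ge S_{n-1}(P_\rho,\omega_\rho)\ge G'(\rho)^{n-1}S_{n-1}(L[\rho],\omega_\rho)\ge G'(\rho)^{n-1}a_L(\rho). $$
Substituting $t=G(\rho)$ and using $G'(\rho)^n=(G(\rho)/\rho)^{q+1}$, we obtain
\begin{align*}
\overline S_M(\omega)=q\int_0^\infty a_M(t)\,t^{-q-1}\,\D t&\ge q\int_{r_0}^\infty a_L(\rho)\,G'(\rho)^n\,G(\rho)^{-q-1}\,\D\rho\\
&=q\int_{r_0}^\infty a_L(\rho)\,\rho^{-q-1}\,\D\rho=\overline S_L(\omega).
\end{align*}
Finally, $M\subset G'(r_0)L$ implies $Z_M\subset Z_L$, and so $S_M\ge S_L$.
\end{proof}

\begin{lemma}\label{L6}
If $K,L\in\K_C$ and $S_K=S_L=\varphi$, then $\mu(K\triangle L)<\infty$ and $\int|h_L-h_K|\,\D\varphi<\infty$.
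\end{lemma}

\begin{proof}
Let $M=M_j$ be one of the sets that Lemma \ref{L5} provides for $L$. The numbers
$$ \alpha:=\int(h_M-h_K)^+\,\D\varphi,\qquad\beta:=\mu(M\setminus K) $$
are finite. We prove that, with $c$ independent of $j$,
\begin{equation}\label{ab}
\beta\le\alpha+c\qquad\mbox{and}\qquad\alpha\le s\beta+c.
\end{equation}
Since $s<1$, it then follows that $\alpha$ and $\beta$ are bounded. As $M_j\to L$, Fatou's lemma gives $\mu(L\setminus K)<\infty$ and $\int(h_L-h_K)^+\,\D\varphi<\infty$, and the lemma follows by symmetry.

For the first inequality, fix $z\in\inn K$. Each $w\in M\setminus K$ can be written as
$$ w=z+t(y-z)\qquad\mbox{with }t>1,\ y\in\partial K\cap\inn C. $$
Let $Y$ be the compact set of all $y\in\partial K$ with $(1-\frac{n-1}q)N(y)\le N(z)$. No vector $y-z$ with $y\in Y$ belongs to $\rec K$, and $\rec K=\rec L$ by Lemma \ref{L1}. Therefore the points $w\in\bigcup_{1/2\le\sigma\le1}\sigma L$ that correspond to some $y\in Y$ form a bounded set. This set has positive distance from $o$ and does not depend on $j$, so it contributes at most $c$ to $\beta$.

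Now let $y\notin Y$. From $ty=w+(t-1)z$, subadditivity and Bernoulli's inequality we get
$$ N(w)\ge tN(y)-(t-1)N(z)\ge\Big(1+\frac{n-1}q(t-1)\Big)N(y)\ge t^{(n-1)/q}N(y), $$
that is, $t^{n-1}\Theta(w)\le\Theta(y)$. With $u=\nu_K(y)$, the volume element at $w$ is $t^{n-1}\langle y-z,u\rangle\,\D t\,\Ha^{n-1}(\D y)$. The relation $w\in M$ implies $(t-1)\langle y-z,u\rangle\le h_M(u)-h_K(u)$. Integrating first over $t$, we see that these points contribute at most $\alpha$ to $\beta$.

For the second inequality, let $\omega:=\{u:h_M(u)>h_K(u)\}$. We apply the second formula in (\ref{plus}) to $M$ and, if it has interior points, to $M\cap K$. This gives
$$ s\beta=\int_{E_1}h_M(\nu_M)\,\Theta\,\D\Ha^{n-1}-\int_{E_2}h_K(\nu_K)\,\Theta\,\D\Ha^{n-1}. $$
Here $E_2=\partial K\cap\inn M$, and $E_1$ is $\partial M\setminus K$ if $M\cap K$ has interior points and $\partial M$ otherwise. In both cases, $\tau_M(\omega)\subset E_1$ and $E_2\subset\tau_K(\omega)\cap\inn C$. Choose $c_0>0$, independent of $j$, with $h_M,h_K\ge-c_0$. Since $S_M\ge\varphi=S_K$,
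$$ s\beta+c_0|\overline S_M|\ge\int_\omega(h_M+c_0)\,\D\varphi-\int_\omega(h_K+c_0)\,\D\varphi=\alpha. $$
By (\ref{tail}), $|\overline S_M|$ is bounded independently of $j$. This proves (\ref{ab}).
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{sec6}

\noindent{\em Uniqueness.} Let $S_K=S_L$. By Lemma \ref{L6}, the assumptions of Lemma \ref{L4} hold for the pair $(K,L)$ and for the pair $(L,K)$. Interchanging $K$ and $L$ changes the sign of both sides of (\ref{main}). Hence equality holds there, and Theorem \ref{T1}(a) follows.

\vspace{2mm}

\noindent{\em Necessity.} Let $\varphi=S_K$ with $K\in\K_C$. This measure is finite by (\ref{tail}). Let $M_j$ and $t_j$ be given by Lemma \ref{L5} for $K$. Let $\Lambda_j$ be the largest $\lambda$ with $M_j\cap\lambda M_j\ne\emptyset$, and choose $x_j\in M_j\cap\Lambda_jM_j$. For large $j$ the sets $M_j$ contain a fixed ball, so that $\liminf\Lambda_j>1$. Since $\varrho_{M_j}^-\le\varrho^+_{M_j}\le\Lambda_j\varrho^-_{M_j}$, formulas (\ref{I}) and (\ref{plus}) give
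$$ \int h_{M_j}^+\,\D\varphi\le\int h_{M_j}^+\,\D S_{M_j}\le\Lambda_j^{s^+}I(M_j). $$
Moreover, $h_{M_j}^-\ge t_jh_K^-$. By (\ref{hl}),
$$ \langle b(\varphi),x_j\rangle\le\Lambda_j^{s^+}I(M_j)-\Lambda_jt_jI(K). $$
This is negative for large $j$, since $s^+<1$, $t_j\to1$ and $I(M_j)\to I(K)>0$.

\vspace{2mm}

For the sufficiency we need a compactness lemma.

\begin{lemma}\label{L7}
Let $\Theta_j\to\Theta$ be admissible weights and let $K_j\in\K_C$. Suppose that $\varphi_j:=S^{\Theta_j}(K_j,\cdot)$ converges weakly to $\varphi$, and that $\langle b(\varphi),x\rangle<0$ for some $x\in C$. Then a subsequence of $(K_j)$ converges to a set in $\K_C$.
\end{lemma}

\begin{proof}
All quantities with index $j$ are formed with $\Theta_j$. We may assume that $x$ is a unit vector in $\inn C$. Then $\langle x,\cdot\rangle$ has a negative upper bound on $\Sn\cap C^\circ$, where $\overline S_{K_j}-\varphi_j$ is concentrated. Hence, for large $j$,
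$$ |\overline S_{K_j}|\le-c\int\langle x,u\rangle\,\overline S_{K_j}(\D u). $$
Consider a chord of $K_j$ in direction $x$, running from $y_1$ to $y_2$, and put $\Theta_j=0$ at infinite endpoints. Along the chord, $N_j$ grows at a rate of at most $N_j(x)$. So $\Theta_j(y_1)-\Theta_j(y_2)$ is at most $qN_j(x)$ times the integral of $N_j^{-q-1}$ over the chord. Integrating over all these chords, we obtain
\begin{equation}\label{iso}
|\overline S_{K_j}|\le cW(K_j).
\end{equation}
Let $r_j$ be the distance of $K_j$ from $o$, and put $P_j:=K_j/r_j$. By homogeneity, (\ref{iso}) holds also for $P_j$. We may assume that $P_j\to P$, a closed convex set at distance $1$ from $o$.

Suppose that $P$ lies in a hyperplane, with unit normal $v$. Choose $y_j\in P_j$ with $\|y_j\|=1$. Then $|\langle y-y_j,v\rangle|\le\varepsilon_j$ for $y\in P_j\cap2B^n$, where $\varepsilon_j\to0$. For arbitrary $y\in P_j$, the point $y_j+(y-y_j)/\|y\|$ lies in $P_j\cap2B^n$, and so $|\langle y-y_j,v\rangle|\le\varepsilon_j\|y\|$. For large $j$, every chord of $P_j$ parallel to $v$ is therefore bounded, and its length is at most $3\varepsilon_j\|y\|$, where $y$ is an endpoint. The integral of $N_j^{-q-1}$ over this chord is at most $c\varepsilon_j\Theta_j(y)$. Integration gives $W(P_j)\le c\varepsilon_j|\overline S_{P_j}|$, which contradicts (\ref{iso}).

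Thus $P\in\K_C$. The numbers $|S_{P_j}|=r_j^{1-s}|\varphi_j|$ are bounded by (\ref{tail}), and they are bounded away from zero by Lemmas \ref{L1} and \ref{L2}. As $|\varphi_j|\to|\varphi|>0$, a subsequence of $(r_j)$ has a limit $r\in(0,\infty)$. Along it, $K_j\to rP$.
\end{proof}

\noindent{\em Sufficiency.} First let $\Theta$ be strictly admissible. Let $u_1,\dots,u_k\in\Sn\setminus\partial C^\circ$ be distinct vectors that positively span $\R^n$. For $h\in\R^k$, put
$$ P(h):=\{y\in C:\langle y,u_i\rangle\le h_i\mbox{ for }i=1,\dots,k\}. $$
Let $U$ be the set of all $h$ with $P(h)\in\K_C$ and $S_{P(h)}(\{u_i\})>0$ for all $i$. Equivalently, $\min_ih_i<0$, and for each $i$ some point of $\inn C$ satisfies the $i$th inequality with equality and all the others strictly. Hence $U$ is open. It is not empty, as one sees from a polytope circumscribed about a small ball with center in $(\inn C)\setminus\{o\}$. Define
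$$ F:U\to(0,\infty)^k,\qquad F(h):=\big(S_{P(h)}(\{u_i\})\big)_{i=1}^k. $$
The measure $S_{P(h)}$ is concentrated on $\{u_1,\dots,u_k\}$, and $h_i=h_{P(h)}(u_i)$ for $h\in U$. So $F$ is continuous by Lemma \ref{L2} and injective by Theorem \ref{T1}(a). By the invariance of domain, $F(U)$ is open. By the necessity part, $F(U)$ is contained in
$$ V:=\bigcup_{x\in(\inn C)\setminus\{o\}}V_x,\qquad V_x:=\Big\{a\in(0,\infty)^k:\sum_{i=1}^ka_i\langle u_i,x\rangle<0\Big\}. $$
Each $V_x$ is convex and nonempty, and it meets $V_{x'}$ for all $x'$ near $x$. Since $(\inn C)\setminus\{o\}$ is connected, so is $V$.

Suppose that $F(h^j)\to a\in V$. By Lemmas \ref{L7} and \ref{L2}, there is a set $K\in\K_C$ whose measure $S_K$ consists of the masses $a_i$ at the points $u_i$. By Lemma \ref{L1}, $K=P(h)$ for some $h$, and then $h\in U$ and $F(h)=a$. Thus $F(U)$ is nonempty, open and closed in $V$, and hence $F(U)=V$.

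Now let $\Theta$ be admissible, and let $\varphi$ satisfy the conditions in Theorem \ref{T1}(b). The weights $\Theta_j:=(N+\|\cdot\|/j)^{-q}$ are strictly admissible and converge to $\Theta$. Since $\Sn\setminus\partial C^\circ$ is dense in $\Sn$, the measure $\varphi$ is the weak limit of measures $\varphi_j$ whose supports are finite, avoid $\partial C^\circ$, and positively span $\R^n$. For large $j$, the case already treated yields $K_j\in\K_C$ with $S^{\Theta_j}(K_j,\cdot)=\varphi_j$. By Lemmas \ref{L7} and \ref{L2}, a subsequence converges to a set $K\in\K_C$ with $S_K=\varphi$. This completes the proof of Theorem \ref{T1}.\hfill$\Box$

\vspace{2mm}

For $C=\R^n$, the condition in Theorem \ref{T1}(b) says that $b(\varphi)\ne o$. So the map in Theorem \ref{T2} is bijective. It is continuous by Lemma \ref{L2}, and its inverse is continuous by Lemma \ref{L7} and uniqueness. The assertion on compactness follows from the description of $\rec K$ in Lemma \ref{L1}. This proves Theorem \ref{T2}.\hfill$\Box$

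\section{Proof of Theorems \ref{T3} and \ref{T4}}\label{sec7}

In this section $C$ is pointed. For a $C$-pseudo-cone $K$, the measure $S_K$ is concentrated on $C^\circ\setminus Z_K$, where $h_K<0$.

\begin{proof}[Proof of Theorem \ref{T3}{\rm (a)}]
If $K$ is $C$-asymptotic, then $Z_K\supset\Sn\cap\partial C^\circ$, so $S_K$ is concentrated on $\Omega_{C^\circ}$. By Theorem \ref{T1}(a), two such sets with the same measure differ by a translation $x$. This vector is orthogonal to $\partial C^\circ$, which spans $\R^n$, and hence $x=o$.

A nonzero finite measure on $\omega\subset\Omega_{C^\circ}$ satisfies the conditions of Theorem \ref{T1}(b). By Lemma \ref{L1}, the resulting set has recession cone $C$ and belongs to $\K(C,\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}{\rm (b)}]
Since $N$ is continuous and not convex, there is a segment in $\inn C$ on whose relative interior $N$ exceeds the affine interpolation of its values at the endpoints. Rescaling the endpoints, we get linearly independent vectors $v_1,v_2\in\inn C$ with
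\begin{equation}\label{nonc}
N(v_1)=N(v_2)=1,\qquad N(a_1v_1+a_2v_2)>a_1+a_2\quad\mbox{for }a_1,a_2>0.
\end{equation}
Write $y=a_1v_1+a_2v_2+w$ with $w$ orthogonal to $v_1$ and $v_2$. For small $\varepsilon>0$, the cone
$$ C':=\{y:a_1,a_2\ge0,\ \|w\|\le\varepsilon(a_1+a_2)\} $$
lies in $C$. For $0<t<1$, put
$$ K_t:=\{y\in C':a_1+\varepsilon a_2\ge t+\varepsilon(1-t),\ a_2+\varepsilon a_1\ge1-t+\varepsilon t\}. $$
The two linear forms are positive on $C'\setminus\{o\}$. Hence $K_t\in\K(C',\omega)$, where $\omega$ consists of the two corresponding outer unit normals.

The first facet of $K_t$ is given by $a_1=t-\varepsilon r$, $a_2=1-t+r$ with $0\le r\le t/\varepsilon$. Up to a factor that does not depend on $t$, its weighted area is
$$ A_1(t):=\int_0^{t/\varepsilon}(1+r-\varepsilon r)^{n-2}\,\overline\Theta(t,r)\,\D r. $$
Here $\overline\Theta(t,r)$ is the mean value of $\Theta((t-\varepsilon r)v_1+(1-t+r)v_2+w)$ over the ball $\|w\|\le\varepsilon(1+r-\varepsilon r)$. We define $A_2(t)$ for the second facet by interchanging the indices and replacing $t$ by $1-t$. Since $q>n-1$, dominated convergence gives, as $\varepsilon\to0$,
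$$ A_1(t)\to J_1(t):=\int_0^\infty(1+r)^{n-2}N(tv_1+(1-t+r)v_2)^{-q}\,\D r, $$
and similarly $A_2(t)\to J_2(t)$. The functions $J_1,J_2$ are continuous on $[0,1]$. By (\ref{nonc}),
$$ J_1(0)=\frac1{1-s}>J_2(0),\qquad J_2(1)=\frac1{1-s}>J_1(1). $$
So we can fix $0<t'<t''<1$, and then $\varepsilon$, such that $A_1(t')>A_2(t')$ and $A_1(t'')<A_2(t'')$.

For this fixed $\varepsilon$, we have $A_1(t)\to0$ as $t\to0$, while $A_2(t)$ has a positive limit. For $t\to1$ the roles are reversed. Therefore the continuous function $A_1-A_2$ has at least three zeros in $(0,1)$. The three corresponding sets $K_t$ have proportional measures, and since $s\ne1$, suitable dilates of them have the same measure. These dilates are distinct, because $t$ can be read off from the ratio $a_1:a_2$ on the intersection of the two facets. Having bounded complements in $C'$, they are not translates of each other.
\end{proof}

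\begin{proof}[Proof of Theorem \ref{T4}]
Let $s\ne0$. For $C$-pseudo-cones we have $\Omega_K=\Sn\cap\inn C$ and $\varrho_K^+=\infty$. By (\ref{I}), $\mu(K\triangle L)$ is finite and
$$ \mu(L\setminus K)-\mu(K\setminus L)=\frac{I(K)-I(L)}s. $$
We claim that
\begin{equation}\label{mink}
\frac1{I(K)}\int|h_L|\,\D S_K\le\left(\frac{I(L)}{I(K)}\right)^{1/s}.
\end{equation}
We may assume that the integral is positive. Both sides are homogeneous of degree one in $L$, and $I$ has degree $s\ne1$. After a dilatation of $L$ we may therefore assume that $\int|h_L|\,\D S_K=I(L)$. Now Lemma \ref{L4} gives $(I(K)-I(L))/s\le I(K)-I(L)$. This says that $(I(L)/I(K))^{(1-s)/s}\ge1$, which is (\ref{mink}). Lemma \ref{L4} also shows that equality forces $K$ and $L$ to be homothetic, and to be dilates if $\Theta$ is strictly admissible.

(a) Here $0<s<1$ and $I=sV_\Theta$. The set $M:=K+L$ is a $C$-pseudo-cone, and (\ref{mink}) yields
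$$ 1=\frac1{I(M)}\int(|h_K|+|h_L|)\,\D S_M\le\frac{I(K)^{1/s}+I(L)^{1/s}}{I(M)^{1/s}}. $$
This is the assertion, and the statement on equality follows from the one for (\ref{mink}).

(b) The measures $S_K$ and $S_L$ have the same null sets. Put $f:=h_L/h_K$ and $a:=I(L)/I(K)$, and let $\pi$ be the probability measure $|h_K|S_K/I(K)$. The assumption and (\ref{mink}) give
$$ \int f^p\,\D\pi=a,\qquad\int f\,\D\pi\le a^{1/s}. $$
If $p\ne0$, Jensen's inequality yields $a^{1/p}\le\int f\,\D\pi\le a^{1/s}$. Interchanging $K$ and $L$, we get $a^{1/p}=a^{1/s}$. Thus $a=1$, equality holds in Jensen's inequality, and $f=1$ almost everywhere.

If $p=0$, then $a=1$, and $\pi$ does not change when $K$ and $L$ are interchanged. Hence $\int(f+1/f)\,\D\pi\le2$, and again $f=1$ almost everywhere. In both cases Lemma \ref{L1} shows that $K=L$.
\end{proof}

\end{document}
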